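\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Rs}{\mathcal{R}^s}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{div}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title[Symbolic powers of links]{Symbolic powers of links and pluricanonical forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be a link of the ideal of a smooth projective variety $V$. For links of large degree, we prove that $J^{(n)}/\fa J^{(n-1)}$ is the module of twisted $n$-canonical forms of $V$, where $\fa$ is the linking complete intersection. Hence the symbolic Rees algebra of $J$ is Noetherian precisely when the canonical algebra of the cone over $V$ is finitely generated. For complex uniruled varieties we obtain the Noetherian property under a degree bound that depends only on the ambient space. For the remaining complex varieties that are not of general type, we show that it is equivalent to the existence of a good minimal model of $V$.
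\end{abstract}

\maketitle

\section{Introduction}

Let $V\subset\PP^N$ be a variety of codimension $g\geq2$ with ideal $I$, and let $\fa\subset I$ be generated by a regular sequence of forms of degrees $d_1\leq\dots\leq d_g$. The ideal $J=\fa:I$ is a \emph{link} of $I$; when $\fa$ is radical, it defines the components of the complete intersection other than $V$. The starting point of linkage theory is the theorem of Peskine and Szpiro \cite{PS} that $J/\fa$ is the canonical module of $V$. Classically: the canonical forms of $V$ are cut out by the hypersurfaces through the residual variety.

Much less is known about the symbolic powers of a link. Pandey and Varbaro \cite{PV} proved by Gr\"obner degeneration that $J^{(n)}=J^n$ for the generic link of the maximal minors of a generic matrix. For most links this equality fails, and the basic question is that of Cowsik \cite{Co}: is the symbolic Rees algebra
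\[\Rs(J)=\bigoplus_{n\geq0}J^{(n)}\]
Noetherian? There are primes for which it is not \cite{Ro}. When $J$ defines a smooth variety, the question asks whether the blowup of $\PP^N$ along it is a Mori dream space \cite{Cu}.

We answer this question for links of large degree of any smooth projective variety, by extending the theorem of Peskine and Szpiro to pluricanonical forms. Let $H$ be the hyperplane class, and set
\[\cK_n=\bigoplus_{m\in\mathbb{Z}}H^0(V,nK_V+mH),\qquad \cK=\bigoplus_{n\geq0}\cK_n.\]
We work with \emph{admissible} links (Setup \ref{setup}). General links of large degree are admissible and prime.

\begin{thm*}[Theorems \ref{thm:structure} and \ref{thm:large}]
Let $V$ be smooth over an algebraically closed field. If $d_1+\dots+d_{g-1}$ exceeds a constant depending only on $V\subset\PP^N$, then every admissible link satisfies
\[J^{(n)}/\fa J^{(n-1)}\cong\cK_n\quad\text{for all}\quad n\geq1.\]
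In particular, $\Rs(J)$ is Noetherian if and only if $\cK$ is finitely generated, and $J^{(n)}=J^n$ for all $n$ if and only if $\cK_n=\cK_1^n$ for all $n\geq 1$.
\end{thm*}

In Section \ref{sec:filtration}, we reduce the theorem to an extension problem: every pluricanonical form must be cut out by a hypersurface of the right multiplicity along the link. This step also recovers the equality of \cite{PV}, without Gr\"obner bases. In Section \ref{sec:large}, we solve the extension problem by blowing up $J$, which makes the normal bundle of $V$ very negative.

In Section \ref{sec:effective}, we solve it in a second way, in characteristic zero, by the method of Siu \cite{Siu} in the forms given by Kawamata \cite{Ka} and P\u{a}un \cite{Pa}. This yields a bound that does not involve $V$.

\begin{thm*}[Theorem \ref{thm:main}(1)]
Let $V\subset\PP^N$ be a smooth uniruled complex variety. Every admissible link with $d_1+\dots+d_{g-1}\geq N+1$ has a Noetherian symbolic Rees algebra.
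\end{thm*}

In Section \ref{sec:fg}, we find that Cowsik's question for links contains the main conjectures of the minimal model program.

\begin{thm*}[Theorem \ref{thm:main}(2),(3)]
Let $V$ be a smooth complex projective variety with $K_V$ pseudo-effective and not big, and let $J$ be an admissible link of large degree. Then $\Rs(J)$ is Noetherian if and only if $V$ has a good minimal model. If $K_V$ is nef, the bound $d_1+\dots+d_{g-1}\geq N+2$ suffices.
\end{thm*}

Good minimal models are known to exist in dimension at most three, and the recent preprints \cite{OA1,OA2} announce their existence in all dimensions. Granting these preprints, the large admissible links of \emph{every} smooth complex variety not of general type have Noetherian symbolic Rees algebras. None of our proofs uses them. In general type the conclusion already fails for curves (Corollary \ref{cor:curves}).

The closest earlier work that we know is by Duarte Guerreiro and Zikas \cite[\S4]{DZ}. They study linked smooth curves in $\PP^3$ through the transform of one curve on the blowup of the other. They show that, for suitable links, the blowup fails to be a Mori dream space when the residual curve is not $\mathbb{Q}$-canonical. Section \ref{sec:large} uses the same blowup, and the obstruction in Corollary \ref{cor:curves} is theirs when $N=3$. The description of the whole algebra, the results in higher dimension, and the connection with minimal models appear to be new.

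\section{A filtration on the symbolic powers of a link}\label{sec:filtration}

\begin{setup}\label{setup}
Let $\Bbbk$ be an algebraically closed field, $R=\Bbbk[x_0,\dots,x_N]$, and $\PP=\PP^N$. Let $V\subset\PP$ be a normal variety of positive dimension and codimension $g\geq2$, with ideal $I$. Let $\fa=(a_1,\dots,a_g)\subsetneq I$ be generated by a regular sequence of forms of degrees $d_1\leq\dots\leq d_g$, and let $J=\fa:I$. We assume that the link is \emph{admissible}, meaning that:
\begin{enumerate}[\quad\rm(1)]
\item the ideal $\fa$ is radical;
\item the Jacobian matrix of $a_1,\dots,a_g$ has rank at least $g-1$ at the generic point of every prime divisor of $V$.
\end{enumerate}
Thus $J$ is radical and $\fa=I\cap J$. Put
\[\sigma=d_1+\dots+d_g-N-1,\qquad e=\sigma-d_g=d_1+\dots+d_{g-1}-N-1.\]
\end{setup}

\begin{rmk}
Suppose that $V$ is smooth, that $I$ is generated in degrees less than $d_1$, and that the $a_i\in I_{d_i}$ are general. The systems $I_{d_i}$ are very ample on the blowup of $V$, so by Bertini's theorem $\fa$ is radical and $J$ is prime. The twisted conormal bundles are globally generated, so the Jacobian matrix has rank less than $g-1$ only in codimension at least four. Hence the link is admissible.
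\end{rmk}

Since $R/\fa^n$ is Cohen--Macaulay of dimension at least two, we have
\begin{equation}\label{eq:ci}
\fa^n=I^{(n)}\cap J^{(n)}\qquad\text{and}\qquad H^1(\PP,\widetilde{\fa^n}(m))=0\quad\text{for all } n\geq1,\ m\in\mathbb{Z}.
\end{equation}

Let $p$ be the generic point of a prime divisor of $V$. Then $V$ is smooth at $p$. By (2), after dehomogenizing and making an invertible change of the generators of $\fa_p$, we may write in $\cO_{\PP,p}$
\begin{equation}\label{eq:local}
I_p=(z_1,\dots,z_g),\quad \fa_p=(z_1,\dots,z_{g-1},yz_g),\quad J_p=(z_1,\dots,z_{g-1},y),
\end{equation}
with $y\notin I_p$. Let $D$ be the Weil divisor on $V$ with the local equations $y$. On the smooth locus, $D$ is the degeneracy divisor of the map $\bigoplus\cO_V(-d_i)\to\widetilde I/\widetilde I^{\,2}$. Thus
\[K_V\sim\sigma H-D.\]
Explicitly, if $\Omega$ is the generator of $\omega_\PP(N+1)$, the isomorphism sends $F|_V$ to the residue of $F\Omega/(a_1\cdots a_g)$ along $V$. We therefore identify
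\[\cK_n=\bigoplus_{\mu\in\mathbb{Z}}H^0(V,\mu H-nD),\qquad \mu H-nD\sim nK_V+(\mu-n\sigma)H.\]
Each $\cK_n$ is an ideal of the normalization $\cK_0$ of $R/I$, hence a finite $R$-module.

\begin{lem}\label{lem:leading}
Let $0\leq k<n$, and let $F\in J^{(n)}\cap I^{(k)}$ be a form. Write
\[F\equiv\sum_{|\alpha|=k}c_\alpha a^\alpha \pmod{I^{k+1}R_I},\]
with $c_\alpha$ in the fraction field of $R/I$. Then $c_\alpha\in\cK_{n-k}$ for every $\alpha$.
\end{lem}

\begin{proof}
The $a_i$ are regular parameters of $R_I$, so the $c_\alpha$ are unique, and hence homogeneous. We must show that they lie in $y^{n-k}\cO_{V,p}$ for each $p$ as in \eqref{eq:local}. This condition is unaffected by an invertible change of the generators of $\fa_p$. If $y$ is a unit, then $\fa_p=I_p$ and it is clear.

Otherwise $z_1,\dots,z_g,y$ is a regular sequence, so $F\in J_p^n\cap I_p^k$. The ring $\cO_{\PP,p}$ is flat over the polynomial ring $\Bbbk[z_1,\dots,z_g,y]$. Hence $J_p^n\cap I_p^k$ is generated by the monomials $z^\beta y^l$ with
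\[|\beta|\geq k\qquad\text{and}\qquad|\beta|-\beta_g+l\geq n.\]
Those with $|\beta|>k$ lie in $I_p^{k+1}$. Those with $|\beta|=k$ are multiples of
\[y^{n-k}\,z_1^{\beta_1}\cdots z_{g-1}^{\beta_{g-1}}(yz_g)^{\beta_g}.\qedhere\]
\end{proof}

Taking $k=0$, we see that restriction to $V$ defines maps
\[\rho_n\colon J^{(n)}\longrightarrow\cK_n,\]
which together form a homomorphism of algebras.

The map $\rho_1$ is always surjective; this is the theorem of Peskine and Szpiro. Indeed, the sheaf $\widetilde J/\widetilde\fa\cong\omega_V(-\sigma)$ is reflexive, embeds in $\cO_V$, and agrees with $\cO_V(-D)$ in codimension one. So
\begin{equation}\label{eq:ps}
\widetilde J/\widetilde\fa=\cO_V(-D),
\end{equation}
and sections lift to $J$ by \eqref{eq:ci}.

\begin{thm}\label{thm:structure}
Suppose that $\rho_n$ is surjective for all $n\geq1$. Then:
\begin{enumerate}[\quad\rm(1)]
\item $\rho_n$ induces an isomorphism $J^{(n)}/\fa J^{(n-1)}\cong\cK_n$ for all $n\geq1$.
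\item $\Rs(J)$ is Noetherian if and only if $\cK$ is finitely generated.
\item $J^{(n)}=J^n$ for all $n$ if and only if $\cK_n=\cK_1^n$ for all $n\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $1\leq k<n$, and let $F\in J^{(n)}\cap I^{(k)}$ be a form. Lift the coefficients $c_\alpha$ of Lemma \ref{lem:leading} to forms $C_\alpha\in J^{(n-k)}$. Then $F-\sum C_\alpha a^\alpha$ lies in $J^{(n)}\cap I^{(k+1)}$. Starting at $k=1$ and ending with \eqref{eq:ci}, we obtain
\[\ker\rho_n=J^{(n)}\cap I=\sum_{k=1}^n\fa^kJ^{(n-k)}=\fa J^{(n-1)}.\]
This proves (1). As $\fa\subset J$, it follows for $n\geq2$ that
\[J^{(n)}\Big/\sum_{0<j<n}J^{(j)}J^{(n-j)}\;\cong\;\cK_n\Big/\sum_{0<j<n}\cK_j\cK_{n-j}.\]
All the $J^{(n)}$ and $\cK_n$ are finite $R$-modules. So both conditions in (2) say that these quotients vanish for large $n$, and both conditions in (3) say that they vanish for all $n\geq2$.
\end{proof}

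\begin{exa}
If $\cK_n=\cK_1^n$ for all $n\geq1$, then $\rho_n(J^n)=\cK_n$, so the hypothesis of Theorem \ref{thm:structure} holds and $J^{(n)}=J^n$.

This applies to the generic link of the maximal minors of a non-square generic matrix. Here $V$ is normal, and $\fa$ is radical by \cite[Proposition 2.6]{HU}. Over the smooth locus, the Jacobian matrix is a generic matrix with $g$ rows times a matrix of rank $g$, which gives condition (2). Finally, the powers of the canonical ideal of a generic determinantal ring are reflexive \cite[\S\S8--9]{BV}. We recover the equality of symbolic and ordinary powers proved in \cite{PV}.
\end{exa}

\begin{exa}\label{exa:quartic}
The maps $\rho_n$ are not always surjective. A smooth rational quartic $V\subset\PP^3$ is linked to two skew lines by a smooth quadric and a cubic. Here $\deg D=6$, so $H^0(V,3H-2D)\neq0$. But no cubic surface is singular along two skew lines. Some hypothesis on the degrees is therefore needed in what follows.
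\end{exa}

\section{Links of large degree}\label{sec:large}

From now on, $V$ is smooth. Let $\pi\colon Y\to\PP$ be the blowup of $\widetilde J$, and write
\[J\cO_Y=\cO_Y(-E),\qquad\fa\cO_Y=\cI\cdot\cO_Y(-E).\]
For $k\geq0$, let $V_k\subset Y$ be the subscheme defined by $\cI^{k+1}$.

\begin{lem}\label{lem:blowup}
The map $\pi$ identifies $V_0$ with $V$, and $E|_{V_0}$ with $D$. Moreover:
\begin{enumerate}[\quad\rm(1)]
\item $Y$ is smooth along $V_0$, and $\cI/\cI^2\cong\bigoplus_{i=1}^g\cO_V\big((\sigma-d_i)H-K_V\big)$.
\item If a section of $\cO_V(\mu H-nD)$ extends to a section of $\cO_Y(\mu H-nE)|_{V_{n-1}}$, then it lies in the image of $\rho_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Away from $V$ we have $\widetilde\fa=\widetilde J$, so $\cI$ is trivial there. On a small affine neighborhood $\operatorname{Spec}A$ of a point of $V$, write $I=(z_1,\dots,z_g)$ and $a=\phi z$ for a square matrix $\phi$. Then $\delta=\det\phi$ is a local equation for $D$, and $\delta\in J$ by Cramer's rule. By \eqref{eq:ps}, $J=(\fa,\delta)$.

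The ideal $\cI$ is trivial on the charts of the blowup given by the $a_i$. The remaining chart has coordinate ring
\[B=A[w_1,\dots,w_g],\qquad w_i=a_i/\delta,\]
and there $\cI=(w_1,\dots,w_g)$. Since $z=\operatorname{adj}(\phi)w$, the ring $B/\cI$ is a quotient of $A/I$. Since $B\subset A_I$ and $w_i\in IA_I$, it equals $A/I$. So $V_0\cong V$, and $E|_{V_0}=D$.

Now $V_0$ is smooth of codimension $g$ and is the zero scheme of a section of $\bigoplus\cO_Y(d_iH-E)$. This gives (1), because $D-d_iH\sim(\sigma-d_i)H-K_V$.

For (2), we claim that the sequence
\[0\to\widetilde{\fa^n}\to\widetilde{J^n}\to\pi_*\big(\cO_Y(-nE)|_{V_{n-1}}\big)\to0\]
is exact. Locally the last term is $\delta^nB/\delta^n\cI^n$. It is spanned over $A$ by the elements $\delta^nw^\alpha=\delta^{n-|\alpha|}a^\alpha\in J^n$ with $|\alpha|<n$, so the second map is onto. Its kernel contains $\fa^n$. An element of the kernel lies in $I^nA_I$ and in $J^n$, hence in $\fa^n$ by \eqref{eq:ci}. This proves the claim.

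By \eqref{eq:ci} again, every section of $\cO_Y(\mu H-nE)|_{V_{n-1}}$ lifts to $H^0(\PP,\widetilde{J^n}(\mu))$, which is contained in $J^{(n)}$.
\end{proof}

\begin{thm}\label{thm:large}
There is an integer $e_0$, depending only on $V\subset\PP$, such that the maps $\rho_n$, $n\geq1$, are surjective for every admissible link with $e\geq e_0$. If $V$ is a curve of genus $\gamma\geq1$, any $e_0$ with $e_0\deg V>6\gamma-6$ will do.
\end{thm}

\begin{proof}
By Fujita's vanishing theorem \cite{Fu}, which holds in every characteristic, there is $m_0\geq0$ such that
\[H^1\big(V,(\cO_V\oplus T_V)\otimes\cO_V(m_0H+P)\big)=0\]
for every nef divisor $P$. Choose $e_0$ with $(e_0-m_0)H-K_V$ nef, and let $e\geq e_0$.

We have $\sigma-d_i\geq e$ for all $i$. By Lemma \ref{lem:blowup}, for $k\geq1$ the bundle $\cI^k/\cI^{k+1}=\operatorname{Sym}^k(\cI/\cI^2)$ is a direct sum of line bundles $\cO_V(m_0H+P)$ with $P$ nef. Hence
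\begin{equation}\label{eq:vanishing}
H^1(V,\cI^k/\cI^{k+1})=H^1(V,T_V\otimes\cI^k/\cI^{k+1})=0\quad\text{for all}\quad k\geq1.
\end{equation}
For a curve, \eqref{eq:vanishing} holds as soon as $e\deg V>6\gamma-6$, since these line bundles then have degree greater than $4\gamma-4$.

We now use a classical argument on infinitesimal neighborhoods (cf.\ \cite{Gr}). As $V$ is smooth, the obstruction to extending a retraction $V_{k-1}\to V$ to $V_k$ lies in the second group of \eqref{eq:vanishing}; see \cite[Expos\'e III, \S5]{SGA}. So there is a retraction $r\colon V_{n-1}\to V$. The vanishing of the first group makes each map $\Pic V_k\to\Pic V_{k-1}$ injective.

Consequently every line bundle $\mathcal L$ on $V_{n-1}$ is isomorphic to $r^*(\mathcal L|_V)$, and so every section of $\mathcal L|_V$ extends to $\mathcal L$. Lemma \ref{lem:blowup}(2) completes the proof.
\end{proof}

\section{An effective extension theorem}\label{sec:effective}

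In this section, $\Bbbk$ has characteristic zero. We write $\cJ$ for multiplier ideals on $V$, and refer to \cite[Chapter 9]{La} for their properties and for the Kawamata--Viehweg vanishing theorem. For $q\geq1$, let $\fb(q,m)\subset\cO_V$ be the base ideal of the linear system
\[\rho_q\big(J^{(q)}_m\big)\subset H^0(V,mH-qD).\]

\begin{lem}\label{lem:step}
Let $m>qd_g$, and suppose that $\fb=\fb(q,m)$ is nonzero. Let $n\geq2$, put $\lambda=(n-1)/q$, and let $\mu\geq\sigma+\lambda m$ be an integer. Then
\[H^0\big(V,\cO_V(\mu H-nD)\otimes\cJ(\fb^\lambda)\big)\subset\rho_n\big(J^{(n)}_\mu\big).\]
\end{lem}

\begin{proof}
Let $\fc\subset\cO_\PP$ be the ideal sheaf generated by $J^{(q)}_m$, so that $\fc\cO_V=\fb\cdot\cO_V(-qD)$. At the generic point $\eta$ of $V$, the ideals $\fc$ and $J$ are trivial and $\Div(a_1\cdots a_g)$ has simple normal crossings. Choose a log resolution $Z\to\PP$ of these two ideals and this divisor which is an isomorphism over $\eta$. Write $\fc\cO_Z=\cO_Z(-G)$.

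Let $W$ be the strict transform of $V$, and let $D_i$ be the strict transform of the component of $\Div(a_i)$ through $\eta$. For $S\subset[g]=\{1,\dots,g\}$, put $D_S=\bigcap_{i\in S}D_i$, with $D_\emptyset=Z$. A component of $D_S$ that does not contain $W$ is disjoint from $W$. After blowing up these components in order of increasing dimension, we may assume that every $D_S$ is irreducible; in particular, $D_{[g]}=W$. No component of $G$ contains $W$.

\smallskip
\noindent\textbf{Vanishing.} The divisor $mH-G$ is free. It is big on $D_S$ whenever $S\neq[g]$: if $j\notin S$, the forms in $a_j^qR_{m-qd_j}\subset J^{(q)}_m$ already define a birational map on $D_S$. Set
\[B=(\mu-\sigma)H-\lfloor\lambda G\rfloor=\lambda(mH-G)+(\mu-\sigma-\lambda m)H+\{\lambda G\}.\]
By Kawamata--Viehweg vanishing, $K_{D_S}+B$ has no higher cohomology on $D_S$ for $S\neq[g]$. Induction on $|T|$, using the restriction sequence to some $D_j$ with $j\in T$, then gives
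\[H^i\Big(D_S,\;K_{D_S}+B+\sum_{j\in T}D_j\Big)=0\quad\text{for}\quad i>0,\]
whenever $S$ and $T$ are disjoint and $S\cup T\neq[g]$. Apply this with $S=\{1,\dots,j-1\}$ and $T=\{j+1,\dots,g\}$, for $j=1,\dots,g$. We find that the iterated residue
\begin{equation}\label{eq:residue}
H^0\Big(Z,K_Z+\sum_{i=1}^gD_i+B\Big)\longrightarrow H^0(W,K_W+B|_W)
\end{equation}
is surjective.

\smallskip
\noindent\textbf{The target.} Let $h\colon W\to V$ be the induced map, and write $\fb\cO_W=\cO_W(-G')$. Then $G|_W=qh^*D+G'$, and this divisor has simple normal crossing support. Since $G+\sum D_i$ also has simple normal crossing support,
\[\lfloor\lambda G\rfloor|_W=\lfloor\lambda G|_W\rfloor=(n-1)h^*D+\lfloor\lambda G'\rfloor.\]
As $K_V\sim\sigma H-D$, the target of \eqref{eq:residue} is $H^0(V,\cO_V(\mu H-nD)\otimes\cJ(\fb^\lambda))$.

\smallskip
\noindent\textbf{The source.} An element of the source of \eqref{eq:residue} can be written as $F\Omega/(a_1\cdots a_g)$ with $F\in R_\mu$. Its residue corresponds, up to sign, to $F|_V$. It remains to see that $F\in J^{(n)}$.

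Let $v$ be the order of vanishing along a component of the variety defined by $J$. Since $Z$ dominates the blowup of $\widetilde J$, the valuation $v$ is given by a prime divisor on $Z$. This divisor is exceptional, so it is none of the $D_i$. The $a_i$ are regular parameters at the generic point of the component. Therefore the order of $F\Omega/(a_1\cdots a_g)$ along the divisor is
\[v(F)+(g-1)-g=v(F)-1.\]
This order is at least $\lfloor\lambda v(\fc)\rfloor\geq\lambda q=n-1$. Hence $v(F)\geq n$, as required.
\end{proof}

The next proof is Siu's induction, with Lemma \ref{lem:step} as the extension step.

\begin{thm}\label{thm:effective}
For every admissible link, the map
\[\rho_n\colon J^{(n)}_\mu\longrightarrow H^0(V,\mu H-nD)\]
is surjective whenever $\mu>n\sigma$ and $\mu\geq nd_g$.
\end{thm}

\begin{proof}
We may assume that $n\geq2$. Let $s$ be a nonzero section of $\mu H-nD$, with zero divisor $\Sigma$. Since $J\cO_V=\cO_V(-D)$, we can choose $m_0$ so large that
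\[\fb(j,m_0+j\sigma)=\cO_V\quad\text{and}\quad m_0+j\sigma>jd_g\qquad\text{for}\quad1\leq j\leq n.\]
Write each $q\geq1$ as $q=in+j$ with $i\geq0$ and $1\leq j\leq n$, and put
\[m_q=m_0+i\mu+j\sigma,\qquad\fb_q=\fb(q,m_q).\]
The hypotheses on $\mu$ give $m_q>qd_g$ and $m_{q+1}\geq m_q+\sigma$.

We claim that $\fb_q\supset\cO_V(-i\Sigma)$. This holds for $q=1$. Assume it for $q$, and write $q+1=i'n+j'$, so that $i'\geq i$. Let $u$ be any element of $\rho_{j'}(J^{(j')}_{m_0+j'\sigma})$. Then $s^{i'}u$ is a section of $m_{q+1}H-(q+1)D$ that vanishes along
\[\cO_V(-i\Sigma)\subset\fb_q\subset\cJ(\fb_q).\]
By Lemma \ref{lem:step} with $\lambda=1$, it lies in the image of $\rho_{q+1}$. The sections $u$ have no common zero, so $\fb_{q+1}\supset\cO_V(-i'\Sigma)$. This proves the claim.

Now take $q=in+n$ and $\lambda=(n-1)/q$. Since $\lambda i<1$, the claim gives
\[\cJ(\fb_q^\lambda)\supset\cJ(\lambda i\Sigma)\supset\cO_V(-\Sigma).\]
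As $i\to\infty$, the number $\sigma+\lambda m_q$ tends to $\sigma+(n-1)\mu/n$, which is less than $\mu$. So for large $i$, Lemma \ref{lem:step} applies to $s$.
\end{proof}

\begin{cor}\label{cor:effective}
The maps $\rho_n$, $n\geq1$, are all surjective in each of the following cases:
\begin{enumerate}[\quad\rm(1)]
\item $K_V$ is not pseudo-effective, and $e\geq0$.
\item $K_V$ is nef and not big, and $e\geq1$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $nK_V+mH$ has a nonzero section, where $n\geq1$, and put $\mu=n\sigma+m$.

In case (1), we must have $m>0$. So $\mu>n\sigma\geq nd_g$, and Theorem \ref{thm:effective} applies.

In case (2), we must have $m\geq0$. The obstruction to extending a section of $\mu H-nE$ from $V_{k-1}$ to $V_k$ lies in $H^1(V,\cO_V(nK_V+mH)\otimes\cI^k/\cI^{k+1})$. By Lemma \ref{lem:blowup}(1), this is a direct sum of groups
\[H^1\big(V,(n-k)K_V+m'H\big)\quad\text{with}\quad m'\geq m+ke.\]
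For $1\leq k\leq n-1$, they are zero by Kodaira vanishing. Now apply Lemma \ref{lem:blowup}(2).
\end{proof}

\section{Finite generation of the symbolic Rees algebra}\label{sec:fg}

It remains to decide when $\cK=\bigoplus H^0(V,nK_V+mH)$ is finitely generated. For $0\leq t<t'\leq\infty$, with the finite endpoints rational, let $\cK[t,t']$ be the subalgebra of the pieces whose degree $(n,m)$ lies in the closed cone between the slopes $t$ and $t'$.

We use two standard facts; see \cite[\S2]{CL}. Finite generation of such an algebra can be tested on a Veronese subalgebra of finite index. Also, the algebra of a cone spanned by semiample divisors is finitely generated. The following proposition assembles known results of the minimal model program.

\begin{prop}\label{prop:mmp}
Let $V$ be a smooth complex projective variety that is not of general type. Then $\cK$ is finitely generated if and only if $K_V$ is not pseudo-effective or $V$ has a good minimal model.
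\end{prop}

\begin{proof}
Since $K_V$ is not big, $\cK=\cK[0,\infty]$. Let $t>0$, and choose $t'>t$ with $K_V+t'H$ ample. The algebra $\cK[t,t']$ is an adjoint ring with ample boundaries, so it is finitely generated by \cite[Corollary 1.1.9]{BCHM}. The algebra $\cK[t',\infty]$ is also finitely generated. Hence so is $\cK[t,\infty]$.

If $K_V$ is not pseudo-effective, then $\cK=\cK[t,\infty]$ for some $t>0$, and we are done.

Suppose that $V$ has a good minimal model. By \cite[Propositions 2.4 and 2.5]{Lai}, a minimal model program with scaling of $H$ terminates with a model $V'$ on which $K_{V'}$ is semiample. Let $H'$ be the transform of $H$. For small rational $t>0$, the map $V\dashrightarrow V'$ is nonpositive for $K_V+tH$, and $K_{V'}+tH'$ is nef and big. By the basepoint-free theorem, the latter divisor is semiample. Up to a Veronese subalgebra, $\cK[0,t]$ is therefore the algebra of a cone spanned by two semiample divisors on $V'$. So $\cK[0,t]$ is finitely generated, and hence so is $\cK$.

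Conversely, suppose that $K_V$ is pseudo-effective and that $\cK$ is finitely generated. Grade $\cK$ by $m\geq0$. Each graded piece $\bigoplus_nH^0(V,nK_V+mH)$ is then a finite module over the piece of degree zero, which is the canonical ring of $V$.

For large $m$, pseudo-effectivity gives $H^0(V,nK_V+mH)\neq0$ for all $n\geq1$ \cite[V.1.4]{Na}. So the Kodaira dimension $\kappa$ of $V$ is nonnegative, and
\[h^0(V,nK_V+mH)=O(n^\kappa)\quad\text{for every fixed } m.\]
This says that Nakayama's numerical dimension of $K_V$ equals $\kappa$. By \cite[Theorem 4.3]{GL}, this equality is equivalent to the existence of a good minimal model.
\end{proof}

\begin{thm}\label{thm:main}
Let $V\subset\PP^N$ be a smooth complex variety, and let $J$ be an admissible link.
\begin{enumerate}[\quad\rm(1)]
\item If $V$ is uniruled and $d_1+\dots+d_{g-1}\geq N+1$, then $\Rs(J)$ is Noetherian.
\item If $K_V$ is pseudo-effective and not big, and $e\geq e_0$, then $\Rs(J)$ is Noetherian if and only if $V$ has a good minimal model.
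\item If $K_V$ is nef and not big, and $d_1+\dots+d_{g-1}\geq N+2$, then $\Rs(J)$ is Noetherian if and only if $K_V$ is semiample.
\end{enumerate}
\end{thm}

\begin{proof}
The canonical divisor of a uniruled variety is not pseudo-effective. So the maps $\rho_n$ are surjective by Corollary \ref{cor:effective} in cases (1) and (3), and by Theorem \ref{thm:large} in case (2). Now combine Theorem \ref{thm:structure} with Proposition \ref{prop:mmp}. For (3), note that if one minimal model is good then all are \cite[Proposition 2.4]{Lai}.
\end{proof}

In general type, the pieces of $\cK$ with $m<0$ are not all zero, and the answer depends on the embedding. For curves it can be made explicit in every characteristic.

\begin{cor}\label{cor:curves}
Let $V\subset\PP^N$ be a smooth curve of genus $\gamma\geq1$ over an algebraically closed field, and let $J$ be an admissible link with $e\deg V>6\gamma-6$. Then $\Rs(J)$ is Noetherian if and only if
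\[\Theta=(\deg V)K_V-(2\gamma-2)H\]
is torsion in $\Pic V$. This always holds over $\overline{\mathbb{F}}_p$. Over $\mathbb{C}$, it fails when $\gamma\geq2$ and $H$ is very general of its degree.
\end{cor}

\begin{proof}
By Theorems \ref{thm:structure} and \ref{thm:large}, we must decide when $\cK$ is finitely generated. Its nonzero pieces lie in the cone spanned by $H$ and $\Theta$. By Riemann--Roch, the cone that they span contains the interior of this one.

If $\cK$ is finitely generated, its nonzero pieces span a closed cone. Then a positive multiple of the degree zero divisor $\Theta$ has a section, so $\Theta$ is torsion. Conversely, if $\Theta$ is torsion, then $H$ and $\Theta$ are both semiample, and $\cK$ is finitely generated.

Finally, every point of the Jacobian over $\overline{\mathbb{F}}_p$ is torsion. Over $\mathbb{C}$ with $\gamma\geq2$, only countably many $H$ of a given degree make $\Theta$ torsion.
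\end{proof}

We do not know whether the constant $e_0$ in Theorem \ref{thm:main}(2) can be replaced by $1$ when $K_V$ is not nef. Theorem \ref{thm:effective} reduces this to extending the untwisted forms $H^0(V,nK_V)$. We also leave open the singularities of $\Rs(J)$, which \cite{PV} determines for the generic link of maximal minors.

\end{document}
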